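# Superscar states in a fixed rational polygon billiard – how narrow are they?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superscar states of Bogomolny and Schmit are studied in one given rational polygon billiard, with no averaging over its shape. For any direction filled with periodic orbit channels, we prove that the Laplacian acts on the waves running along the channels as an explicit quantum graph operator. This holds in norm, along a density one set of longitudinal quantum numbers. The graph carries Dirichlet conditions on the non-resonant singular diagonals and Kirchhoff conditions on the resonant ones. As a consequence, the spectral width of the superscars tends to zero in every channel of every non-integrable right triangle with an angle $\pi/N$, and in the bouncing ball channels of every right-angled polygon. Their quantization rule therefore gives true eigenvalues with an error much smaller than the mean level spacing. In contrast, the plane wave sums proposed by Giller for the $\pi/8$ triangle, taken in a fixed direction, stay at a positive distance from all eigenfunctions.

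## 1 Introduction

Bogomolny and Schmit [1,2] proposed that a periodic orbit channel (POC) of a polygon billiard works at high energy as a waveguide. Its sides, the singular diagonals (SDs), are not walls, but repeated diffraction on their vertices should imitate the Dirichlet condition. A POC of length $L$ and width $w$ then carries the superscar states
$$\Psi_{mn}=e^{ik_mx}\sin\frac{\pi ny}{w},\qquad k_m=\frac{2\pi m}{L},\qquad E_{mn}=k_m^2+\frac{\pi^2n^2}{w^2},\tag{1}$$
extended by zero outside it. Their evidence was scattering on an open array of half-planes [3] and numerical work on the right triangle with the angle $\pi/8$.

Giller [4] objected that the functions (1) are not smooth across the SDs. He concluded that in general they are not independent states. He explained the observed patterns by semiclassical wave functions (SWFs) made of finitely many plane waves.

The mean level spacing in a billiard $\Omega$ is the constant $4\pi/|\Omega|$. So the precise question is whether the spectral width of (1) tends to zero. The lack of smoothness does not decide this. Neither does the calculation for the open array, since in a closed billiard the leaked wave comes back.

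A transversal cutoff gives quasimodes of width $O(1)$ [5,6]. Friedland and Ueberschär [7] constructed momentum-localized quasimodes of width $O(E^{3/8+\epsilon})$ in rational polygons. The equidistribution theorem of Marklof and Rudnick [8] leaves room for superscars but does not produce them. The closest result is that of Li and Zworski [9], who build on Hassell [10]. For almost every member of a family of stadia they obtain bouncing ball quasimodes of width $o(1)$ along a subsequence, and also eigenfunctions concentrating in the rectangle. Their proof averages over the shape, so it does not apply to any prescribed billiard.

In this paper we prove the width $o(1)$ in prescribed billiards, among them the triangle of [1,4] and every L-shape. We also find the operator which replaces the Dirichlet one when a resonance occurs. We do not prove that a single eigenfunction converges to (1). That would need information on near-degeneracies of the spectrum which we do not have.

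The shape is fixed, but the phases acquired by the other modes in crossing the channels behave like random variables as $m$ varies. The difficulty is that diffraction couples infinitely many modes, about which only an $L^2$ bound is known. We show that randomly dephased modes cannot refocus on a vertex, and that this suffices. We borrow the grazing angle scaling from [3], the averaging over phases from quantum graphs [11], and the use of fractional moments from [12].

The paper is organized as follows.

Sec. 2 collects the definitions and states the general theorem.

Sec. 3 proves it.

Sec. 4 applies it to particular billiards and examines Giller's SWFs.

Sec. 5 lists the conclusions. The arithmetic of the phases is treated in App. A.

## 2 Periodic skeletons and their states – résumé

### 2.1 The classical sector

1. A rational polygon $\Omega$ unfolds into a compact translation surface $X$. It is glued from copies of $\Omega$ indexed by the group $\mathcal G$ generated by the linear parts of the reflections in the sides, and $\mathcal G$ acts on it by isometries. We assume genus at least two. A POC means a maximal cylinder of closed geodesics in $X$.

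2. A direction is a *periodic skeleton* if each of its trajectories is closed or joins cone points. Take it horizontal. Then $X$ consists of finitely many POCs $\mathcal C_c=(\mathbb R/L_c\mathbb Z)\times(0,w_c)$ and a finite graph $\Gamma$ formed by the SDs.

3. Each edge $e$ of $\Gamma$ lies on the bottom circle of one POC (side $+$) and on the top circle of one POC (side $-$). Let $o_e^\pm$ be the abscissa of its left end on these circles.

4. Given $k$, a POC is *resonant* if $kL_c\in2\pi\mathbb Z$. A connected component of $\Gamma$ is *resonant* if $k\ell\in2\pi\mathbb Z$ for the signed length $\ell$ of each of its cycles. A component which borders a non-resonant POC is thus non-resonant.

### 2.2 The quantum sector

5. Let $H=-\Delta$ be the operator of the form $\int|\nabla u|^2$ on $H^1(X)$. The folding map $\mathcal Fu=\sum_{g\in\mathcal G}\det g\,(u\circ g)|_\Omega$ is bounded and intertwines $H$ with the Dirichlet Laplacian $H_\Omega$.

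6. Fix $L>0$ and put $k=k_m=2\pi m/L$. Let $\mathcal H_m\subset L^2(X)$ consist of the functions equal to $L_c^{-1/2}e^{ikx}\chi_c(y)$ on each resonant POC and to zero elsewhere. Let $\Pi_m$ be the orthogonal projection on it. Put $\mathcal V_m=\mathcal H_m\cap H^1(X)$, and let $K_m$ be the self-adjoint operator in $\mathcal H_m$ of the form $\int|\partial_yu|^2$ on $\mathcal V_m$.

7. Neighbouring edges at a vertex lie on a common boundary circle. So the trace of $u\in\mathcal V_m$ is continuous on $\Gamma$, and on each edge it is a multiple of $e^{ikx}$. Hence it has constant modulus on each component, and it vanishes on the non-resonant ones.

8. Consequently $K_m$ is $-d^2/dy^2$ on a graph whose bonds are the resonant POCs and whose vertices are the components of $\Gamma$. The condition is Dirichlet at a non-resonant vertex and Kirchhoff, with weights and phases, at a resonant one.

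**Theorem 1.** *For every translation surface $X$, every periodic skeleton and every $L>0$, there is a set $\mathcal M\subset\mathbb N$ of density one such that, for all $h\in C_0(\mathbb R)$,*
$$\|h(H-k_m^2)\Pi_m-h(K_m)\Pi_m\|\to0\qquad(m\to\infty,\ m\in\mathcal M).\tag{2}$$

Let $f_0(u)$ be the vector of the end values $\chi_c(0),\chi_c(w_c)$ of $\Pi_mu$, and put
$$\rho_m=\sup\{\operatorname{dist}(f_0(u),f_0(\mathcal V_m)):\ \|u\|+\|(H-k_m^2)u\|\le1\}.\tag{3}$$
The theorem will follow from the next statement, which applies in particular to exact eigenfunctions.

**Proposition 1.** *For every $\epsilon>0$ the set $\{m:\rho_m\ge\epsilon\}$ has density zero.*

## 3 Wave functions on an arbitrary periodic skeleton

### 3.1 The modes and their phases

Let $\alpha$ be the vector with coordinates $L_c/L$ and $o_e^\pm/L$, and put $\vartheta_m=m\alpha \bmod 1$. Let $Q$ be the number of components of the closure of $\{\vartheta_m\}$. It is enough to treat one residue class of $m$ modulo $Q$. Then $\vartheta_m$ is equidistributed in a coset $\mathcal T$ of a torus.

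Let $\theta_c\in[0,1)$ be the coordinate of $\vartheta\in\mathcal T$ that corresponds to $L_c/L$. If $L_c/L$ is rational, $\theta_c$ is constant and $Q\theta_c\in\mathbb Z$. The remaining $\theta_c$ are non-constant. They are locally affine on the open set $\mathcal T'$ of full measure where none of them vanishes.

For a mode $\nu=(c,j)$, $j\in\mathbb Z$, put
$$s_\nu=2\pi(j+\theta_c)/L_c,\qquad\kappa_\nu=|s_\nu|^{1/2},\qquad\lambda_\nu=w_c\kappa_\nu .$$
We call it *propagating*, *threshold* or *evanescent* according as $s_\nu>0$, $s_\nu=0$ or $s_\nu<0$. The set $\mathcal P$ of propagating modes is the same for all $\vartheta\in\mathcal T'$.

Take $u$ as in (3) and write $u=\sum_ju_\nu(y)L_c^{-1/2}e^{i(k-s_\nu)x}$ on $\mathcal C_c$. Then
$$-u_\nu''-p_\nu^2u_\nu=r_\nu,\qquad p_\nu^2=s_\nu(2k-s_\nu),\tag{4}$$
and the numbers $\mu_\nu=\|u_\nu\|+\|r_\nu\|$ satisfy $\sum\mu_\nu^2\le1$. The *data* of $u$ are
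$$f_\nu^+=u_\nu(0),\quad f^-_\nu=u_\nu(w_c),\quad g^+_\nu=\frac{u_\nu'(0)}{\sqrt{2k}},\quad g^-_\nu=-\frac{u'_\nu(w_c)}{\sqrt{2k}} .$$
The threshold entries of $f^\pm$ form the vector $f_0$.

On each edge measure $x$ from its left end, and remove the factor $e^{ikx}$. The Fourier bases of the bottom and top circles become two orthonormal bases $\omega_\nu^\pm$ of $L^2(\Gamma)$. On the edge $e$,
$$\omega^\pm_\nu(x)=\omega^\pm_{\nu e}e^{-is_\nu x},\qquad\omega^\pm_{\nu e}=L_c^{-1/2}e^{i(k-s_\nu)o_e^\pm}$$
if $e$ lies on the circle in question, and $\omega^\pm_{\nu e}=0$ otherwise. These bases depend only on $\vartheta$, continuously on $\mathcal T'$.

We identify $f^\pm$ with $\sum f^\pm_\nu\omega^\pm_\nu$, and likewise $g^\pm$. We write $H^\sigma_\pm$ for the space with squared norm $\sum\langle s_\nu\rangle^{2\sigma}|f_\nu|^2$, where $\langle s\rangle=(1+s^2)^{1/2}$. Since $u$ is locally in $H^2$ off the cone points,
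$$f^+=f^-,\qquad g^+=-g^-\quad\text{as distributions on every open edge.}\tag{5}$$

For fixed $\nu\in\mathcal P$, the phase $e^{ip_\nu w_c}$ differs by $o(1)$ from
$$z_\nu(m)=\exp\big(i\sqrt{2k_m}\,\lambda_\nu(\vartheta_m)\big).$$
Let $\mathbb P_\vartheta$ be the Haar probability measure on the closure of $\{(e^{it\lambda_\nu})_{\nu\in\mathcal P}:t\in\mathbb R\}$, and let $\mathbb E$ be its mean. Thus $\mathbb Ez^n$ is $1$ if $n\cdot\lambda=0$ and is $0$ otherwise. Let $\mathbb A$ be the set of finite sums of the $\lambda_\nu$, $\nu\in\mathcal P$, with repetitions allowed and with $0$ included. It has finitely many points in each bounded interval.

**Lemma 1** (proved in App. A).

*(a) The points $(\vartheta_m,z(m))$ are equidistributed with respect to $d\vartheta\,\mathbb P_\vartheta(dz)$.*

*(b) For almost every $\vartheta$ and every $\delta>0$ there are $\mathcal P_\delta\subset\mathcal P$ and $R<\infty$ such that, for all $s>0$ and $\tau\in\mathbb A$,*
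$$\#\{\nu\in\mathcal P\setminus\mathcal P_\delta:s_\nu\le s\}\le\delta s,\qquad\sum_{\nu\in\mathcal P_\delta,\ \tau-\lambda_\nu\in\mathbb A}\lambda_\nu\le R\tau.\tag{6}$$

### 3.2 A weighted Green formula

For a scale $J$ put $F_\nu=(1+s_\nu^2/J^2)^{-1}$ and
$$\phi_e^\pm=J^{-1/4}\sum_\nu F_\nu f^\pm_\nu\omega^\pm_{\nu e},\qquad\gamma_e^\pm=J^{-3/4}\sum_\nu F_\nu g^\pm_\nu\omega^\pm_{\nu e}.$$
The vector $\beta=(\phi,\gamma)$ has a fixed finite dimension. It measures how strongly the data focus on the vertices at the scale $1/J$.

**Lemma 2.** *There are $J_0$ and $C_0$, depending only on $X$, with the following property. If $J\ge J_0$, and $f^\pm\in H_\pm^{-3/4}$, $g^\pm\in H_\pm^{-5/4}$ satisfy (5), then*
$$\Big|\sum_{\pm,\nu}F_\nu g^\pm_\nu\overline{f^\pm_\nu}\Big|\le C_0|\phi||\gamma|.\tag{7}$$

*Proof.* Put $\tilde f^\pm=\sum F_\nu f^\pm_\nu\omega^\pm_\nu$ and $h_e^\pm=\sum F_\nu\overline{\omega^\pm_{\nu e}}\,\omega^\pm_\nu$. Both belong to $H^{5/4}_\pm$. On each open edge, $1-J^{-2}\partial_x^2$ maps $\tilde f^\pm$ to $f^\pm$ and $h^\pm_e$ to zero.

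By Poisson summation, the value of $h_e^\pm$ at the left end of $e'$ is $\frac J2(\delta_{ee'}+o(1))$ as $J\to\infty$, uniformly in $\vartheta$. Hence there are numbers $t_e^\pm=O(J^{-3/4}|\phi|)$ such that
$$\varphi^\pm=\tilde f^\pm-\sum_et^\pm_eh^\pm_e$$
vanishes at the ends of all edges. By (5), $\varphi^+$ and $\varphi^-$ solve the same Dirichlet problem on each edge, so they coincide.

A function in $H^{5/4}$ of an interval which vanishes at the ends is an $H^{5/4}(\mathbb R)$-limit of smooth functions supported inside the interval [13, Ch. 1, §11]. Therefore (5) gives $\langle g^+,\varphi^+\rangle+\langle g^-,\varphi^-\rangle=0$. The sum in (7) thus equals $J^{3/4}\sum_{\pm,e}\overline{t_e^\pm}\gamma^\pm_e$. ∎

### 3.3 The limit problem

Fix $\vartheta\in\mathcal T'$. Call sequences $(f^\pm,g^\pm)$ *admissible* if they satisfy (5) and
$$\begin{gathered}g^\pm_\nu=-\kappa_\nu f^\pm_\nu\quad(s_\nu\le0),\\ \sum_{s_\nu<0}\kappa_\nu^{-3}|f^\pm_\nu|^2+\sum_{s_\nu>0}\big(|f^\pm_\nu|^2+|g^\pm_\nu|^2/s_\nu\big)<\infty.\end{gathered}\tag{8}$$
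Lemma 2 applies to such data. Define the incoming, outgoing and evanescent amplitudes at the scale $J$ by
$$\begin{gathered}a^\pm_\nu=\tfrac12\sqrt{F_\nu/\kappa_\nu}\,(\kappa_\nu f^\pm_\nu+ig^\pm_\nu),\qquad b^\mp_\nu=\tfrac12\sqrt{F_\nu/\kappa_\nu}\,(\kappa_\nu f^\pm_\nu-ig^\pm_\nu)\qquad(s_\nu>0),\\ d^\pm_\nu=\sqrt{F_\nu\kappa_\nu}\,f^\pm_\nu\qquad(s_\nu<0).\end{gathered}\tag{9}$$

Let $Z$ and $\Lambda$ be the diagonal operators in $\ell^2(\mathcal P\times\{\pm\})$ with entries $z_\nu$ and $\lambda_\nu$. Free passage across the POCs is expressed by the quantization condition
$$a=Zb,\tag{10}$$
which does not depend on $J$.

The imaginary and real parts of (7) give
$$\big|\|a\|^2-\|b\|^2\big|\le C_0|\beta|^2,\qquad\|d\|^2\le\|a\|^2+\|b\|^2+C_0|\beta|^2.\tag{11}$$
Also, by (8) and dominated convergence,
$$\frac{\|\Lambda^{1/2}a\|^2}{J}\le C\sum_{\pm,\,s_\nu>0}\frac{s_\nu/J}{1+s_\nu^2/J^2}\big(|f^\pm_\nu|^2+|g^\pm_\nu|^2/s_\nu\big)\to0\quad(J\to\infty).\tag{12}$$

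The next lemma shows that focusing requires a coherent sum of about $J$ propagating modes. Constants $C$ do not depend on $\epsilon$ or $J$.

**Lemma 3.** *For each small $\epsilon>0$ there is $A$ such that, for all large $J$ and all admissible data,*
$$\beta_i=\langle a,\psi_i\rangle+\langle b,\psi_i'\rangle+(M^0\beta)_i+O(AJ^{-1/4}|f_0|).\tag{13}$$
*Here $M^0,\psi_i,\psi_i'$ do not depend on the data, and $\|M^0\|\le C\epsilon$. Each of $\psi_i,\psi'_i$ is the sum of a vector of norm at most $C\epsilon$ and a "flat" vector. The flat vector is supported in $J/A\le s_\nu\le AJ$ and has entries bounded by $AJ^{-1/2}$.*

*Proof.* We allow $A$ to increase during the proof. Fix an edge $e$ and put $\sigma_\nu=s_\nu/J$. For a continuous $h$ with $|h(\sigma)|\le A\langle\sigma\rangle^{-2}$ set
$$[f^\pm,h]=J^{-1/4}\sum f^\pm_\nu\omega^\pm_{\nu e}h(\sigma_\nu),\qquad[g^\pm,h]=J^{-3/4}\sum g^\pm_\nu\omega^\pm_{\nu e}h(\sigma_\nu).$$
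The choice $h=\langle\sigma\rangle^{-2}$ gives the components of $\beta$.

Call an expression *harmless* if it equals $\langle a,\psi\rangle+\langle b,\psi'\rangle+O(AJ^{-1/4}|f_0|)$, where the entries of $\psi,\psi'$ are bounded by $AJ^{-1/2}\sigma_\nu^{-1/4}\langle\sigma_\nu\rangle^{-1/2}$. By (8) and (9), the terms of both brackets with $s_\nu\ge0$ are harmless. The terms with $s_\nu<0$ sum to $\{d^\pm,hW_-\}$ and $-\{d^\pm,hW_+\}$ respectively, where
$$W_\pm(\sigma)=|\sigma|^{\pm1/4}\langle\sigma\rangle,\qquad\{d^\pm,v\}=J^{-1/2}\sum_{s_\nu<0}d^\pm_\nu\omega^\pm_{\nu e}v(\sigma_\nu).$$
For the functions $v$ used below, Cauchy–Schwarz and convergence of Riemann sums give
$$|\{d^\pm,v\}|\le\big(\|v\|_{L^2(-\infty,0)}+o(1)\big)\|d\|.$$

For either sign, the functions $\hat\varphi W_\pm$ with $\varphi\in C_c^\infty(0,\infty)$ are dense in $L^2(-\infty,0)$. Indeed, if $v$ is orthogonal to them, the tempered function $\bar vW_\pm1_{\sigma<0}$ has a Fourier transform vanishing on $(0,\infty)$. That transform is the boundary value of a function holomorphic in a half-plane, so it vanishes identically.

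Let $v$ be one of $\langle\sigma\rangle^{-2}W_\pm$. Choose $\varphi,\chi\in C_c^\infty(0,\infty)$ such that $\hat\varphi W_-$ and $\hat\chi W_+$ are both within $\epsilon$ of $v$. For large $J$ we may test (5) with $\varphi(Jx)$ and $\chi(Jx)$. This gives
$$[f^+,\hat\varphi]-[f^-,\hat\varphi]=0,\qquad[g^+,\hat\chi]+[g^-,\hat\chi]=0.$$
So both the difference and the sum of $\{d^+,v\}$ and $\{d^-,v\}$ are harmless up to $O(\epsilon\|d\|)$. The same is then true of each of them, and hence of each $\beta_i$.

By (11), the error is $O(\epsilon(\|a\|+\|b\|+|\beta|))$. Apply the Hahn–Banach theorem on the space of admissible data. The remainder becomes a sum of linear functionals of $a$, $b$ and $\beta$ of norms $O(\epsilon)$, plus $O(AJ^{-1/4}|f_0|)$.

Finally, $\sigma^{-1/4}\langle\sigma\rangle^{-1/2}$ is square integrable. So the parts of $\psi,\psi'$ outside a sufficiently large fixed range of $\sigma$ have norm at most $\epsilon$. ∎

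**Corollary.** *Admissible data with no propagating part have no evanescent part.*

Indeed, (13) gives $\beta\to0$ as $J\to\infty$. Then (11) gives $\|d\|\to0$, whereas $\|d\|^2$ increases to $\sum_{\pm,\,s_\nu<0}\kappa_\nu|f^\pm_\nu|^2$.

### 3.4 The quantization with random phases

Fix $\vartheta$ as in Lemma 1(b). Let $S$ be any contraction in $\ell^2(\mathcal P\times\{\pm\})$ that does not depend on $z$. For $\eta>0$ put
$$Z_\eta=Ze^{-\eta\Lambda},\qquad G=(1-Z_\eta S)^{-1}.$$
We have $\|Z_\eta\|<1$ and $\lambda_\nu\to\infty$. Hence $G$ is a uniform limit of polynomials in the $z_\nu$, without conjugates. Every non-constant monomial has mean zero, so $\mathbb E$ is multiplicative on such limits.

**Lemma 4.** *For all vectors $\xi,\psi$,*
$$\mathbb E|\langle GZ_\eta\xi,\psi\rangle|^{1/2}\le C(\|\xi\|\|\psi\|)^{1/2},\tag{14}$$
$$\mathbb E\|(1-e^{-\eta\Lambda})^{1/2}G^*\psi\|^2\le\|\psi\|^2.\tag{15}$$
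*If $\psi$ is supported on modes $\nu\in\mathcal P_\delta$ with $\lambda_\nu\ge\lambda_*$, then also*
$$\mathbb E|\langle GZ_\eta\xi,\psi\rangle|^2\le\frac{2R\,\|\psi\|_\infty^2\|\xi\|^2}{(\eta\lambda_*)^2}.\tag{16}$$

*Proof.* Inequality (14) follows by Kolmogorov's argument. The operator $GZ_\eta$ is the upper right block of $(1-U)^{-1}$, where $U=\begin{pmatrix}0&Z_\eta\\S&0\end{pmatrix}$ is a contraction. For a unit vector $v$, the bounded function $h=\langle(1-U)^{-1}v,v\rangle$ has $\operatorname{Re}h\ge\frac12$ and $|\mathbb Eh|\le2$. The square root is a uniform limit of polynomials on the range of $h$. Therefore
$$\mathbb E|h|^{1/2}\le\sqrt2\operatorname{Re}\mathbb Eh^{1/2}=\sqrt2\operatorname{Re}(\mathbb Eh)^{1/2}\le2.$$
Polarization gives (14).

For (15), put $v=G^*\psi$. Then $\|v-\psi\|\le\|e^{-\eta\Lambda}v\|$, that is,
$$\langle(1-e^{-2\eta\Lambda})v,v\rangle\le2\operatorname{Re}\langle v,\psi\rangle-\|\psi\|^2 .$$
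The right side has mean $\|\psi\|^2$, and $1-e^{-\eta\Lambda}\le1-e^{-2\eta\Lambda}$.

For (16), note that a monomial $z^n$ depends almost surely only on $\tau=n\cdot\lambda$. Call it $z^\tau$. These functions are orthonormal. Expand
$$GZ_\eta\xi=\sum_{\tau\in\mathbb A}z^\tau e^{-\eta\tau}v(\tau).$$
The coefficients do not depend on $\eta$. Suppressing the index $\pm$, they obey
$$v_\nu(\tau+\lambda_\nu)=\big(\xi1_{\tau=0}+Sv(\tau)\big)_\nu\qquad(\tau\in\mathbb A),$$
and $v_\nu(\tau)=0$ unless $\tau-\lambda_\nu\in\mathbb A$. In particular $v(0)=0$. Hence
$$\sum_{\tau,\nu}e^{-\eta(\tau-\lambda_\nu)}|v_\nu(\tau)|^2\le\|\xi\|^2+\sum_\tau e^{-\eta\tau}\|v(\tau)\|^2 .$$
The last sum is finite by Parseval's identity at $\eta/2$. Subtracting it gives
$$\sum_{\tau,\nu}e^{-\eta\tau}\,\eta\lambda_\nu|v_\nu(\tau)|^2\le\|\xi\|^2.$$

By (6), at most $2R\tau/\lambda_*$ entries of $v(\tau)$ are non-zero on the support of $\psi$. Parseval and Cauchy–Schwarz thus bound the left side of (16) by
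$$\frac{2R\|\psi\|_\infty^2}{\lambda_*}\sum_\tau\tau e^{-2\eta\tau}\sum_{\lambda_\nu\ge\lambda_*}|v_\nu(\tau)|^2.$$
Since $\tau e^{-\eta\tau}\le1/\eta$, (16) follows. ∎

**Proposition 2.** *For almost every $\vartheta$ and $\mathbb P_\vartheta$-almost every $z$, all admissible data satisfying (10) consist of threshold modes only.*

*Proof.* Fix $\epsilon$ and take $A$ from Lemma 3. Choose $\delta=\epsilon^2/A^3$. By (6), the entries of the flat vectors outside $\mathcal P_\delta$ have total norm $O(\epsilon)$. So we may assume that the flat vectors are supported in $\mathcal P_\delta$.

By (11), the map $(a,\sqrt{C_0}\beta)\mapsto b$ is a well-defined contraction on the subspace that comes from admissible data. Extend it to the whole space. We get
$$b=Sa+T\beta,\qquad\|S\|\le1,\quad\|T\|\le\sqrt{C_0},$$
with $S,T$ independent of $z$.

Take $\eta=t/J$, where $t$ will be a large constant. If (10) holds, then $a=Z_\eta b+(1-e^{-\eta\Lambda})a$. Hence, for any $\psi$,
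$$\big|\langle a,\psi\rangle-\langle GZ_\eta T\beta,\psi\rangle\big|\le\|(1-e^{-\eta\Lambda})^{1/2}G^*\psi\|\,\mathcal E_J,\qquad\mathcal E_J=\eta^{1/2}\|\Lambda^{1/2}a\|.\tag{17}$$
By (12), $\mathcal E_J\to0$ for each solution. The same argument applies to $b$, with the roles of $a,b$ exchanged and with $\bar z$ in place of $z$.

Insert both estimates in (13). We obtain a random matrix $M_J$ and a random number $Y_J$, both independent of the solution, such that
$$|\beta-M_J\beta|\le Y_J\mathcal E_J+CAJ^{-1/4}|f_0|.\tag{18}$$
By (15), $\mathbb EY_J^2$ is bounded in $J$.

To estimate $M_J$, use (14) for the small vectors and (16) for the flat ones. For the latter, $\|\psi\|^2_\infty\le A^2/J$ and $\lambda_*^2\ge J/(CA)$. The powers of $J$ cancel in (16), and so
$$\mathbb E\|M_J\|^{1/2}\le C\epsilon^{1/2}+C(RA^3/t^2)^{1/4}.$$
Fix $t$ so large that the second term is at most $\epsilon^{1/2}$.

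Now fix a propagating mode $\nu$ and a sign, and take the corresponding unit vector as $\psi$ in (17). This gives
$$|a^\pm_\nu|\le Y_J'(|\beta|+\mathcal E_J),\qquad\mathbb E(Y_J')^{1/2}\le C.$$
By Markov's inequality there is $B$, independent of $J$, such that the event
$$\|M_J\|\le\tfrac12,\qquad Y_J\le B,\qquad Y_J'\le B$$
has probability at least $1-C\epsilon^{1/2}$ for every large integer $J$. With at least this probability it occurs for infinitely many $J$.

Along these $J$, (18) gives $\beta\to0$ for every solution, and hence $a_\nu^\pm\to0$. Since $F_\nu\to1$, this means $\kappa_\nu f_\nu^\pm+ig^\pm_\nu=0$.

As $\epsilon$ and $\nu$ are arbitrary, almost surely every solution has $a=0$. Then $b=0$ by (10), and the Corollary removes the evanescent part. ∎

### 3.5 The passage to the limit

**Lemma 5.** *Suppose that $(\vartheta_m,z(m))\to(\vartheta,z)$ along a sequence $m\to\infty$, with $\vartheta\in\mathcal T'$. Let $u=u^{(m)}$ be as in (3). Then the data of a subsequence converge entrywise to admissible data satisfying (10).*

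*Proof.* Constants may now depend on $\vartheta$. The non-zero $|s_\nu|$ are bounded below along the sequence. Put $\mathcal D=\{\nu:p_\nu^2<-1\}$ and $q_\nu=|p_\nu|/\sqrt{2k}$.

For $\nu\notin\mathcal D$, Duhamel's formula for (4) gives
$$|f^\pm_\nu|\le C\mu_\nu,\qquad|g^\pm_\nu|\le C(k^{-1/2}+\kappa_\nu)\mu_\nu.\tag{19}$$
For $\nu\in\mathcal D$, multiply (4) by $e^{-|p_\nu|y}$ times a cutoff equal to one near $y=0$ and to zero near $y=w_c$. Integrate by parts twice, and do the same at the other end. This gives the first of the estimates
$$|g^\pm_\nu+q_\nu f^\pm_\nu|\le Ck^{-1/2}\mu_\nu,\qquad C^{-1}\langle s_\nu\rangle^{-1/2}\le q_\nu\le|s_\nu|^{1/2}+|s_\nu|k^{-1/2}.\tag{20}$$
The lower bound holds because $q_\nu\ge\kappa_\nu$ if $s_\nu<0$, and $q_\nu\ge(2k)^{-1/2}$ if $s_\nu>2k$.

Take $J=J_0$ and put $\mathcal N^2=\sum_{\pm,\,\nu\in\mathcal D}F_\nu q_\nu|f^\pm_\nu|^2$. It is finite since the traces of $u$ are in $H^{1/2}$. By (19), (20) and Cauchy–Schwarz,
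$$|f^\pm_\nu|+|g^\pm_\nu|\le C(1+\mathcal N)\langle s_\nu\rangle^2,\qquad\sum_{\langle s_\nu\rangle\ge B}F_\nu|f^\pm_\nu|\le C(1+\mathcal N)B^{-1/4}.\tag{21}$$

We also have $|\gamma|\le C(1+\mathcal N)$. For the modes with $|s_\nu|\le k^2$, use (19), (20) and $\sum_{|s_\nu|\le k^2}F_\nu q_\nu\le C$. For the others, the trace theorem gives $\sum_{|s_\nu|>k^2}|s_\nu||f^\pm_\nu|^2\le C\|u\|^2_{H^1}\le Ck^2$. So their sum $\sum F_\nu q_\nu|f^\pm_\nu|$ is $O(k^{-3/2})$.

The real part of (7), with (19)–(21), now yields
$$\mathcal N^2\le C(1+\mathcal N)(1+|\phi|).\tag{22}$$

Suppose that $\mathcal N\to\infty$ along a subsequence. Divide the data by $\mathcal N$ and pass to an entrywise limit. The polynomial bound in (21) lets us pass to the limit in (5). By (19), (20) and Fatou's lemma, the limit is admissible and vanishes for $s_\nu\ge0$. By the Corollary it is zero. The tail bound in (21) then gives $\phi=o(\mathcal N)$, which contradicts (22).

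Thus $\mathcal N$ is bounded, and the same argument without division gives an admissible limit. Finally, (4) implies
$$(p_\nu u_\nu\mp iu_\nu')'=\pm ip_\nu(p_\nu u_\nu\mp iu_\nu')\pm ir_\nu.$$
Integrating across the POC and dividing by $\sqrt{2k}$ gives (10) in the limit. ∎

### 3.6 End of the proofs

*Proof of Proposition 1.* For data made of threshold modes only, the condition $f^+=f^-$ is a finite linear system $\mathsf B(\vartheta)f_0=0$. We have $f_0(\mathcal V_m)=\ker\mathsf B(\vartheta_m)$. The matrix $\mathsf B$ is real analytic on $\mathcal T$. So its rank is maximal, and its kernel is continuous, at almost every $\vartheta$.

Suppose that $\{m:\rho_m\ge\epsilon\}$ has positive upper density in our residue class. The limit points of the corresponding $(\vartheta_m,z(m))$ form a closed set. By Lemma 1(a) this set has positive measure. It therefore contains a point $(\vartheta,z)$, $\vartheta\in\mathcal T'$, at which $\ker\mathsf B$ is continuous and Proposition 2 holds.

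Along a sequence tending to this point, choose $u^{(m)}$ for which the distance in (3) is at least $\epsilon/2$. By Lemma 5 and Proposition 2, a subsequence of $f_0(u^{(m)})$ tends to an element of $\ker\mathsf B(\vartheta)$. This contradicts the choice of $u^{(m)}$. ∎

*Proof of Theorem 1.* By Proposition 1 and a diagonal argument, $\rho_m\to0$ on a set $\mathcal M$ of density one. Let $\zeta=\pm i$, $\|v\|\le1$, $u=(H-k^2-\zeta)^{-1}v$ and $u_0=\Pi_mu$.

For $\varphi\in\mathcal V_m$ we have $\langle\partial_xu,\partial_x\varphi\rangle=k^2\langle u,\varphi\rangle$. Therefore, with derivatives taken inside the POCs,
$$\langle\partial_yu_0,\partial_y\varphi\rangle=\langle\Pi_mv+\zeta u_0,\varphi\rangle.$$
By (3), we can write $u_0=u_1+u_2$ with $u_1\in\mathcal V_m$, where $u_2$ has cubic profiles with zero end derivatives and end values $O(\rho_m)$. Integrating by parts in the term with $u_2$ shows that $u_1\in\operatorname{Dom}K_m$ and $(K_m-\zeta)u_1=\Pi_mv+O(\rho_m)$. Hence
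$$\|\Pi_m(H-k^2-\zeta)^{-1}-(K_m-\zeta)^{-1}\Pi_m\|\le C\rho_m.$$
Taking adjoints gives (2) for $h(E)=(E\pm i)^{-1}$. The functions satisfying (2) form a closed subalgebra of $C_0(\mathbb R)$. By the Stone–Weierstrass theorem it is the whole algebra. ∎

## 4 Do the superscar states survive in a closed billiard?

Let $\mathcal C$ be a POC of length $L$ and width $w$, and let $\Psi_{mn}$ be given by (1). We have
$$\|\mathcal F\Psi_{mn}\|^2=\sum_{g\in\mathcal G}\det g\,\langle\Psi_{mn}\circ g,\Psi_{mn}\rangle.$$
The terms in which $g$ changes the direction of $\mathcal C$ tend to zero by the Riemann–Lebesgue lemma. Apart from the identity, at most one reflection remains. It either moves $\mathcal C$ to another POC or maps $\Psi_{mn}$ to $\pm\Psi_{mn}$.

So $\mathcal F\Psi_{mn}$ either vanishes by parity or has norm bounded below for large $m$. We consider only the second case and denote the normalized folded state by $\Phi_{mn}$.

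**Theorem 2.** *Assume one of the following.*

*(a) $\mathcal C$ belongs to a periodic skeleton, and each component of $\Gamma$ bordering $\mathcal C$ also borders a POC whose length is incommensurable with $L$.*

*(b) $\Omega$ is a right triangle with an angle $\pi/N$, where $N=5$ or $N\ge7$, and $\mathcal C$ is any POC.*

*(c) All sides of $\Omega$ are horizontal or vertical, and $\mathcal C$ is a horizontal or vertical POC.*

*Then there is a set $\mathcal M$ of density one such that, for every fixed $n$ and some $\delta_m\to0$,*
$$\big\|1_{\{|H_\Omega-E_{mn}|>\delta_m\}}\Phi_{mn}\big\|\to0\qquad(m\to\infty,\ m\in\mathcal M).\tag{23}$$

In case (a), both ends of $\mathcal C$ are non-resonant for all $m$. So $\Psi_{mn}$ is an eigenfunction of $K_m$ with the eigenvalue $\mu=(\pi n/w)^2$. Apply (2) to a function $h$ supported in $(\mu-\delta,\mu+\delta)$ with $h(\mu)=1$. Let $\delta$ tend to zero slowly, and fold. This proves (23). Cases (b) and (c) are proved in secs. 4.1 and 4.2.

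The spectral theorem turns (23) into the following statements, valid along $\mathcal M$.

- The billiard has a true eigenvalue $E_{mn}+o(1)$.
- There are $v_m\in\operatorname{Dom}H_\Omega$ with $\|v_m-\Phi_{mn}\|\to0$ and $\|(H_\Omega-E_{mn})v_m\|\to0$.
- $\|e^{-itH_\Omega}\Phi_{mn}-e^{-itE_{mn}}\Phi_{mn}\|\to0$ uniformly for $|t|\le\delta_m^{-1/2}$. This is an unbounded multiple of the Heisenberg time $|\Omega|/2$.
- If the shrinking window in (23) contains $r_m$ distinct eigenvalues, then some normalized eigenfunction has squared overlap at least $(1-o(1))/r_m$ with $\Phi_{mn}$.

### 4.1 The Bogomolny–Schmit triangle and its relatives

#### 4.1.1 The superscar states

In case (b), $X$ is a regular $N$-gon with opposite sides identified ($N$ even) or a double regular $N$-gon ($N$ odd). It has either one cone point or two cone points exchanged by the rotation by $\pi$. By Veech's theorem [14,15], every direction containing a POC is a periodic skeleton, and the ratios $w_c/L_c$ in it are commensurable.

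The lengths $L_c$ cannot all be commensurable. Otherwise the widths would be commensurable too. The vertical components of the periods of $X$ are integer combinations of the widths, so they would form a non-zero cyclic group. But the periods are invariant under the rotations by $\pm2\pi/N$, hence under multiplication by $2\cos(2\pi/N)$. This number is irrational for our $N$, a contradiction.

Finally, $\Gamma$ is connected or has two components exchanged by an isometry. So each component borders POCs of all the lengths that occur. Thus (b) is a special case of (a).

For example, take the triangle with vertices $(0,0)$, $(1+\sqrt2,0)$, $(1+\sqrt2,1)$ considered in [4]. The POC $|y|<1$ of its octagon has $L=2+2\sqrt2$ and $w=2$, and the parity rule selects $n=2j$. Hence, for each fixed $j\ge1$ and a density one set of $m$, this triangle has a Dirichlet eigenvalue
$$\pi^2\big((3-2\sqrt2)m^2+j^2\big)+o(1).$$

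#### 4.1.2 The plane wave SWFs

For the same triangle, the SWFs of [4, sec. 4.1.1] are, up to a constant,
$$\Theta_l(\mathbf r)=\sum_{g\in\mathcal G}\det g\;e^{i\mathbf p\cdot g\mathbf r},\qquad\mathbf p=\pi l\,(m_1,m_2),$$
where $l/l'$ is a convergent of $\sqrt2$. Their boundary values tend to zero as $l\to\infty$, and they are proposed there as ever better approximations to eigenfunctions.

**Theorem 3.** *Fix positive integers $m_1\ne m_2$. There is $c>0$ such that*
$$\|v-\Theta_l\|+\|(H_\Omega-E)v\|\ge c$$
*for all large $l$, all real $E$ and all $v\in\operatorname{Dom}H_\Omega$. In particular, $\Theta_l$ stays at distance at least $c$ from every eigenspace.*

*Proof.* Suppose that the left side tends to zero along a sequence, and lift everything to the octagon. Its periods are generated by $(2+2\sqrt2)(1,0)$, $(2+2\sqrt2)(0,1)$ and $(2+\sqrt2)(1,\pm1)$. Since $l\sqrt2-2l'\to0$, we have $\mathbf p\cdot\mathbf D\to0$ modulo $2\pi$ for each period $\mathbf D$.

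Every direction with slope in $\mathbb Q(\sqrt2)$ is a periodic skeleton of the octagon [16]. This includes the fixed direction of $\mathbf p$. Use it as the $x$-direction.

On each POC, $e^{i\mathbf p\cdot\mathbf r}$ is uniformly $o(1)$-close to a unimodular multiple of $e^{ik_cx}$. Here $k_c\in(2\pi/L_c)\mathbb Z$ and $k_c-|\mathbf p|\to0$. The other fifteen waves have different directions, so they contribute $O(1/l)$ to the Fourier coefficient at $k_c$.

After a change of phase, the coefficient $v_c(y)$ of $v$ at $k_c$ therefore satisfies, in $L^2(0,w_c)$,
$$v_c\to1,\qquad v_c''+(E-k_c^2)v_c\to0.$$
Testing with a fixed bump function gives $E-k_c^2\to0$ for every $c$.

By sec. 4.1.1 there are two POCs with $L_1/L_2$ irrational. This ratio lies in $\mathbb Q(\sqrt2)$, since the coordinates of all periods do. Liouville's inequality gives $|k_1-k_2|\ge c'/l$ with $c'>0$. So $|k_1^2-k_2^2|$ is bounded below, a contradiction. ∎

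### 4.2 The L-shape and other right-angled billiards

In case (c), take the horizontal direction. It is a periodic skeleton for all side lengths. The reflection $g_0\in\mathcal G$ reversing $y$ preserves $\mathcal H_m$ and $\mathcal V_m$.

Every cone point comes from a reflex corner, which is an end of a horizontal side. So every component of $\Gamma$ contains an edge fixed pointwise by $g_0$. A $g_0$-odd element of $\mathcal V_m$ vanishes on this edge. By point 7 of sec. 2 it then vanishes on the whole component, whether or not that component is resonant.

It follows that $\Psi_{mn}-\Psi_{mn}\circ g_0$ is an eigenfunction of $K_m$ with the eigenvalue $(\pi n/w)^2$. Its folding is $2\mathcal F\Psi_{mn}$, and (23) follows as in case (a). This completes the proof of Theorem 2.

Concretely, cut $\Omega$ into rectangles by the horizontal segments issuing from its reflex corners. The theorem applies to the Dirichlet modes of each rectangle, extended by zero, when the vertical quantum number is fixed. No arithmetic condition on the sides is needed.

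### 4.3 The resonant skeletons

The Dirichlet picture is not valid on every surface. Suppose that $k_mD_x\in2\pi\mathbb Z$ for the horizontal component $D_x$ of every period of $X$. This happens in the doubly rational billiards of [4] for an arithmetic progression of $m$.

Then $e^{ik_mx}$ is an exact eigenfunction on $X$. Its normalized squared overlap with $\Psi_{m1}$ is $8Lw/(\pi^2|X|)$, and its eigenvalue is $E_{m1}-\pi^2/w^2$. So the spectral width of $\Psi_{m1}$ on $X$ does not tend to zero. Theorem 1 still applies, and shows that the narrow states are then the eigenfunctions of the Kirchhoff graph.

## 5 Summary and conclusions

For a fixed billiard and a density one set of longitudinal quantum numbers we have proved the following.

1. On every periodic skeleton, the waves running along the POCs are governed by the quantum graph operator $K_m$.
2. The effective Dirichlet condition of Bogomolny and Schmit holds on all non-resonant SDs, although the billiard is closed.
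3. On resonant SDs it is replaced by a Kirchhoff condition. Exact plane wave solutions belong to this case.
4. In the billiards of Theorem 2 the superscars have width $o(1)$. They locate true eigenvalues within $o(1)$ and survive beyond the Heisenberg time. Their lack of smoothness is removed by a correction whose norm tends to zero.

In addition, Giller's SWFs with a fixed direction in the $\pi/8$ triangle do not approach eigenfunctions.

Our argument does not give the rate $k^{-1/2}$ for the width predicted in [2]. It does not cover the exceptional $m$, or directions which are not periodic skeletons. Nor does it bound the number $r_m$ of levels in the shrinking window. A bound along any infinite subsequence of $\mathcal M$ would give individual superscarred eigenfunctions.

## Appendix A. Structure and distribution of the phases

We use one elementary fact. Let $A_i$ be positive, non-constant, pairwise non-proportional affine functions on a ball, and let $r\ge0$ be an integer. Then the functions $1$ and $A_i^{1/2-r}$ are linearly independent. Indeed, on a generic line the $A_i^{1/2-r}$ have distinct branch points.

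### Proof of Lemma 1(a)

It suffices to test with $h(\vartheta)z^n$, where $n$ has finite support and $h$ is continuous and supported in a small ball in $\mathcal T'$. If $W=n\cdot\lambda$ vanishes identically on the ball, the claim is the equidistribution of $\vartheta_m$. Otherwise $W\ne0$ almost everywhere there, and we must show that the average tends to zero.

Group the terms as $W=W_0+\sum b_iA_i^{1/2}$. Here $W_0$ is constant, $b_i\ne0$, and the $A_i=j_i+\theta_{c_i}$ are as above. Let $\theta$ be the vector of the coordinates $\theta_{c_i}$ that occur, and let $d$ be its dimension.

Write $h=h\,h_1(\theta)$ with a smooth cutoff $h_1$, and approximate $h$ by trigonometric polynomials. It remains to prove, for each real $t$, that
$$\sum_{m\le M}h_1(\theta(m))\exp i\big(tm+\sqrt{4\pi m/L}\;W(\theta(m))\big)=o(M),\tag{24}$$
where $m$ runs over our residue class.

By Dirichlet's theorem there is a multiple $q\le Q\sqrt M$ of $Q$ such that the step $m\mapsto m+q$ shifts $\theta$ by a vector $\delta=O(M^{-1/(2d)})$. This vector is tangent to the projection of $\mathcal T$. If $d=0$, take $q=Q$ and $\delta=0$. Put $1/D=\max(q/M,|\delta|)$. Passing to a subsequence of $M$, we may assume that
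$$(Dq/M,\,D\delta)\to(v_0,v)\ne0,\qquad\log D/\log M\to\varsigma>0.$$
Let $r\ge2$ be the least integer with $r\varsigma>1/2$. Then $\varrho=M^{1/2}D^{-r}$ satisfies $\varrho\to0$ and $D^2\varrho\to\infty$.

The analytic function
$$(v_0\partial_x+v\cdot\partial_\theta)^r\big(\sqrt x\,W(\theta)\big)\tag{25}$$
is not identically zero. If $v_0\ne0$, its coefficient of $x^{1/2-r}$ is a non-zero multiple of $W$. If $v_0=0$, it is a non-zero multiple of $\sqrt x\sum b_iv_{c_i}^rA_i^{1/2-r}$, and some $v_{c_i}\ne0$. Hence (25) is non-zero almost everywhere.

Replace each term of (24) by its average over $m+qj$, $0\le j<\epsilon D$. This changes the sum by $O(\epsilon M)$. Along each progression, $(m/M,\theta)$ and $h_1$ vary by $O(\epsilon)$, so we may freeze $h_1$ at the starting point.

The starting points $(m/M,\theta(m))$ are equidistributed. Discard a proportion of them which tends to zero with $\epsilon$. On each remaining progression with $h_1\ne0$, (25) is bounded above and away from zero. So the $r$-th derivative of the phase with respect to $j$ has the exact order $\varrho$.

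Van der Corput's derivative test [17, Thm 5.13] bounds the average over such a progression by
$$O_\epsilon\big(\varrho^{1/(2^r-2)}+(D^2\varrho)^{-1/(2^r-2)}\big)=o(1).$$
Letting $\epsilon\to0$ proves (24). ∎

### Proof of Lemma 1(b)

We divide $\mathcal P$ into classes whose rational spans of the $\lambda_\nu$ form a direct sum.

If $L_c/L$ is rational, then $\lambda_\nu=t_c\sqrt{n_\nu}$, where $n_\nu=Q(j+\theta_c)$ is a positive integer and $t_c=w_c\sqrt{2\pi/(QL_c)}$. Let $\mathbb K$ be the field generated by these $t_c$. Put $\nu$ and $\nu'$ in one class if $\sqrt{n_\nu/n_{\nu'}}\in\mathbb K$. Square roots from different classes are linearly independent over $\mathbb K$, since they transform by different Galois characters.

The algebraic numbers in the finitely generated field $\mathbb K$ form a number field. So $\mathbb K$ contains only finitely many square roots of squarefree integers. Hence the squarefree part of $n_\nu$ takes a bounded number of values in each class.

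Discard the modes for which $\ell^2\mid n_\nu$ for some integer $\ell>\ell_0$. At most $Cs/\ell_0$ of them have $s_\nu\le s$. Choosing $\ell_0\ge C/\delta$ gives the first part of (6), and each class keeps a bounded number of modes.

For the POCs with $L_c/L$ irrational, work on a ball in $\mathcal T'$. Put two modes in one class if their affine functions $j+\theta_c$ are proportional. Such a class has at most one mode from each POC, and we keep all of these modes.

A rational relation among the $\lambda_\nu$ which holds on a set of $\vartheta$ of positive measure holds identically on the ball. By the linear independence noted above, it then splits into relations within the classes. There are only countably many possible relations, so the sum is direct for almost every $\vartheta$.

Let $\mathcal P_\delta$ be the set of modes kept, and let $R$ bound their number in each class. Every $\tau\in\mathbb A$ is uniquely a sum of non-negative contributions of the classes. If $\tau-\lambda_\nu\in\mathbb A$, then $\lambda_\nu$ is at most the contribution of the class of $\nu$. Summing over $\nu\in\mathcal P_\delta$ gives the second part of (6). ∎

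## References

[1] E. Bogomolny, C. Schmit, *Phys. Rev. Lett.* **92** (2004) 244102.

[2] E. Bogomolny, *Formation of superscar waves in plane polygonal billiards*, arXiv:1902.02334.

[3] E. Bogomolny, C. Schmit, *Asymptotic behaviour of multiple scattering on infinite number of parallel demi-planes*, arXiv:nlin/0305005.

[4] S. Giller, *Superscar states in rational polygon billiards – a reality or an illusion?*, arXiv:1711.04379.

[5] N. Burq, M. Zworski, *SIAM Review* **47** (2005) 43.

[6] S. Zelditch, *Proc. Amer. Math. Soc.* **132** (2004) 1869.

[7] O. Friedland, H. Ueberschär, *Superscarred quasimodes on flat surfaces with conical singularities*, arXiv:1909.09798.

[8] J. Marklof, Z. Rudnick, *J. Spectr. Theory* **2** (2012) 107.

[9] Z. Li, M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[10] A. Hassell, *Ann. of Math.* **171** (2010) 605.

[11] F. Barra, P. Gaspard, *J. Stat. Phys.* **101** (2000) 283.

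[12] M. Aizenman, S. Molchanov, *Comm. Math. Phys.* **157** (1993) 245.

[13] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[14] W. A. Veech, *Invent. Math.* **97** (1989) 553.

[15] H. Masur, S. Tabachnikov, *Rational billiards and flat structures*, in Handbook of Dynamical Systems 1A, North-Holland, 2002.

[16] C. T. McMullen, *Teichmüller geodesics of infinite complexity*, *Acta Math.* **191** (2003) 191, Appendix.

[17] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
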